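# Second largest maximal cliques and optimal eigenfunctions of Paley graphs of square order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let q = p^e be odd. The second largest maximal cliques of the Paley graph P(q²) are conjectured to have size (q+1)/2 or (q+3)/2, according as q ≡ 1 or 3 (mod 4), and to form two orbits when q ≥ 25. We prove the size conjecture for all primes q ≡ 3 (mod 4) and for all non-prime q with p ≥ 11. In the latter case we also prove the two-orbit conjecture, except for q = 121. For the remaining primes our bound is within 1 of the conjecture, and for the remaining prime powers it is (q−1)/2 + q/p. For every odd q we also classify the eigenfunctions of P(q²) of minimum support.

## 1. Introduction

Throughout, q = p^e is odd, F = 𝔽_{q²}, z̄ = z^q, and χ is the quadratic character of F. Put

n = (q+1)/2,  δ = (−1)^n.

Thus δ = 1 exactly when q ≡ 3 (mod 4). In the Paley graph P(q²), elements a, b ∈ F are adjacent when χ(a−b) = 1. A *line* is an affine 𝔽_q-line of F. It is a *square line* if it is a clique. Let U ≤ F* be the subgroup of order q+1, and U₀ its subgroup of order n.

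### Known results

Blokhuis [3] proved that the maximum cliques, of size q, are the square lines. Two families of maximal cliques of size

ω(q) = (q+1)/2 for q ≡ 1 (mod 4),  ω(q) = (q+3)/2 for q ≡ 3 (mod 4)

are known.

* **Type I** (Baker, Ebert, Hemmeter and Woldar [2]). Take z ∉ 𝔽_q and its n−1 neighbours in 𝔽_q, and add z̄ if δ = 1. We include the images of these cliques under x ↦ λx+c with χ(λ) = 1.
* **Type II** (Goryainov, Kabanov, Shalaginov and Valyuzhenich [8, Theorem 1]). Take c+λU₀ with χ(λ) = δ, and add c if δ = 1.

**Conjecture** (see [5, §1.6]; the gap was observed in [2]). A clique not contained in a line has at most ω(q) vertices. For q ≥ 25, the maximal cliques of size ω(q) form exactly two orbits, those of types I and II.

The conjecture has been checked by computer for q ≤ 109 [5]. The general upper bounds known to me are all of the form q − o(q):

* Blokhuis's theorem gives q−1.
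* For prime q, Szőnyi's theorem on directions [14] gives q−2.
* The stability theorems of Sziklai [13] and of Asgarli and Yip [1], for related graphs, concern cliques of size q − O(√q).

The paper [8] also shows that f₀ = 1_{U₀} − 1_{U∖U₀} is an eigenfunction. Its support has size q+1, the minimum allowed by the weight-distribution bound [11]. De Bruyn et al. [6] recently showed that its affine images span both non-principal eigenspaces. For prime q, a theorem of Blokhuis, Korchmáros and Mazzocca on 3-nets [4] can be used to place any minimum support on a conic. That theorem needs n < p, which fails when e ≥ 2.

### New results

**Theorem 1.** Let C be a clique of P(q²) that is not contained in a line.

(a) If q is prime, then |C| ≤ (q+3)/2. In particular, |C| ≤ ω(q) for every prime q ≡ 3 (mod 4).

(b) If e ≥ 2 and p ≥ 11, then |C| ≤ ω(q). If moreover q ≠ 121 and |C| ≥ (q+1)/2, then C is contained in a clique of type I or II.

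(c) If e ≥ 2 and p is any odd prime, then |C| ≤ (q−1)/2 + q/p.

Each type is a single orbit under the maps x ↦ λx+c with χ(λ) = 1. In case (b) the two types are inequivalent. Indeed, automorphisms permute the square lines by [3], and a clique of type I has n−1 points on such a line, whereas one of type II has at most three. So **the full conjecture holds for every non-prime q ≠ 121 of characteristic at least 11.**

**Theorem 2.** For every odd prime power q, the eigenfunctions of P(q²) with support of size q+1 are exactly the nonzero real multiples of the functions f₀((x−c)/λ), where c ∈ F and λ ∈ F*.

The following cases of the conjecture are not settled here.

* For primes q ≡ 1 (mod 4), part (a) exceeds the conjectured bound by 1. Proposition 8 removes this excess under an explicit condition on q.
* For non-prime q with p ≤ 7, I prove only (c).
* The two-orbit statement is not proved for primes or for q = 121.

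The proof converts a large clique into many polynomial relations g(s) = s̄f(s). Lucas's theorem restricts their exponents, and we count the relations over both F[x] and F[x^p]. The use of the polynomials (x−a)^n is in the spirit of Hanson and Petridis [10]. Möbius transformations were applied to these cliques in [9, 5].

## 2. Preliminaries

For z ≠ 0 we have

z̄^n = χ(z) z^n.  (1)

For distinct ζ, ζ′ ∈ U, the conjugate of ζ−ζ′ is −(ζ−ζ′)/(ζζ′). So (1) recovers the following fact from [8]:

χ(ζ−ζ′) = δ if ζ/ζ′ ∈ U₀, and χ(ζ−ζ′) = −δ otherwise.  (2)

### Circles

A *circle* is an image of 𝔽_q ∪ {∞} under PGL₂(F). The circles through ∞ are the lines with ∞ added. The other circles are the sets c+λU.

If φ ∈ PGL₂(F) and the equation s̄ = φ(s) has three solutions, then its solution set is a circle. To see this, move the three solutions to 0, 1, ∞. The equation then becomes s̄ = s.

### Reduced bases

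The degree of a polynomial vector is the largest degree of its entries. Its *leading vector* is its coefficient vector in that degree.

Let M ⊂ F[X]^r be a submodule of finite codimension over F. Choose a basis v₁, …, v_r whose degrees σ₁ ≤ … ≤ σ_r have minimum sum. Its leading vectors are independent, since a dependence would allow one degree to be lowered. Such a basis is called *reduced* (see [7]). Independence of the leading vectors gives:

* **(R1)** deg(Σ a_i v_i) = max_i (deg a_i + σ_i).
* **(R2)** Σσ_i = deg det(v₁, …, v_r) = codim M.
* **(R3)** The leading vectors of the elements of M of degree j lie in a space of dimension #{i : σ_i ≤ j}.

### Exponent sets

Put

d = (p−1)/2,  Q = q/p,  m = (Q−1)/2,  w = (d+1)^{e−1}.

Then n = pm+d+1. Let I be the set of integers in [0, Q) whose base-p digits are all at most d. It has w elements, its largest element is m, and it is invariant under b ↦ m−b.

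By Lucas's theorem, the binomial coefficient binom(n, j) is nonzero modulo p exactly when j lies in

J = {i+pb : 0 ≤ i ≤ d+1, b ∈ I}.

Define subspaces of F[x] by

V = span{x^j : j ∈ J},  V′ = span{x^{i+pb} : 0 ≤ i ≤ d, b ∈ I}.

Then V′ + xV′ = V and dim V′ = (d+1)w. For every c ∈ F we have (x−c)^n ∈ V and (x−c)^{n−1} ∈ V′.

A nonzero linear functional on V, applied to (x−c)^n, gives a nonzero polynomial in c of degree at most n. The degree is less than n if the functional kills 1. Hence:

**(S)** Any n+1 distinct polynomials (x−c)^n span V. So do any n of them together with 1.

## 3. The module of relations

For a nonempty set S ⊂ F, define

Syz(S) = {(f,g) ∈ F[x]² : g(s) = s̄ f(s) for all s ∈ S}.

This module has codimension |S|. Fix a reduced basis v₁, v₂, with degrees α ≤ β. Then

α + β = |S|.

Write v₁ = h·(B, A) with A and B coprime, and put k = max(deg A, deg B). Then deg h = α−k. So the set S₀ = {s ∈ S : A(s) = s̄B(s)} satisfies

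|S∖S₀| ≤ α−k,  |S₀| ≥ β+k.  (3)

We keep this notation throughout.

**Lemma 3.** If α ≤ n and β > q/p, then Δ = A′B − AB′ is nonzero. In particular B ≠ 0, k ≥ 1 and A/B ∉ F(x^p).

*Proof.* If Δ = 0, coprimality gives A′ = B′ = 0. Then x^qB − A is a polynomial in x^p, and it is nonzero because k < q. It therefore has at most (q+k)/p < β+k distinct roots. This contradicts (3). ∎

A *transfer map* for S is a linear map T from V to the polynomials of degree at most n such that, for some signs ε_s = ±1,

(Tu)(s) = ε_s u(s̄)  for all u ∈ V, s ∈ S.  (4)

For such a map, (Tu, T(xu)) ∈ Syz(S) whenever u ∈ V′.

**Lemma 4.** Suppose that S has a transfer map T with T((x−s̄)^n) = ±(x−s)^n for three distinct s ∈ S. If β > n, then S lies on a circle.

*Proof.* By (R1), every pair (Tu, T(xu)) with u ∈ V′ is a multiple of v₁. Hence

B·T(xu) = A·Tu  for all u ∈ V′.  (5)

Since T1 ≠ 0, we have α ≤ n, and Lemma 3 applies.

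For each of the three given points s, take u = (x−s̄)^{n−1} in (5). This gives

±B·(x−s)^n = (A − s̄B)·Tu.

The polynomial A − s̄B is coprime to B, so it divides (x−s)^n. Its degree is at least deg B, because deg Tu ≤ n. Its degree is therefore k, and it is a scalar multiple of (x−s)^k.

It follows that (x−s)^{k−1} divides Δ. Since Δ ≠ 0 and deg Δ ≤ 2k−2, we get 3(k−1) ≤ 2k−2. Thus k = 1.

Finally, take u = 1 in (5) and evaluate at any s ∈ S. By (4), A(s) = s̄B(s). So s̄ = φ(s) on S, where φ = A/B ∈ PGL₂(F). ∎

### The set attached to a clique

Let C be a clique with |C| ≥ n. Choose z₀ ∈ F∖C, and let S ⊂ F be the image of C ∪ {∞} under x ↦ 1/(x−z₀). Thus |S| = |C|+1 > n.

Put ε₀ = 1 and ε_s = χ(s) for s ≠ 0. Then χ(s−s′) = ε_s ε_{s′} for distinct s, s′ ∈ S. By (1),

ε_s (s̄ − s̄′)^n = ε_{s′} (s−s′)^n  for all s, s′ ∈ S.

So for u = (x−s̄′)^n, the polynomial Tu = ε_{s′}(x−s′)^n satisfies (4). These u span V by (S), and a polynomial of degree at most n is determined by its values on S. We therefore obtain a transfer map T : V → V. It is injective by (4), and hence bijective. Consequently

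R = {(Tu, T(xu)) : u ∈ V′} ⊂ Syz(S) ∩ V²,  dim R = (d+1)w.  (6)

If C is not contained in a line, then S does not lie on a circle. Lemma 4 then gives

α ≤ β ≤ n.  (7)

### Proof of Theorem 1(a) and (c)

We may assume |C| ≥ n. Every nonzero element of R has its degree in J. Filtering R by degree and using (R3) gives

(d+1)w ≤ |J ∩ [α,n]| + |J ∩ [β,n]|.  (8)

**(a)** Here J = {0, …, n} and (d+1)w = n. By (7) and (8), n ≤ 2n+2−|S|. So |C| = |S|−1 ≤ n+1.

**(c)** Suppose |S| ≥ n+Q+1. Then α > Q by (7). The set J₁ = J ∩ [Q,n] consists of the elements of J whose digit at p^{e−1} is nonzero. It has (d+2)wd/(d+1) elements and is invariant under j ↦ n+Q−j.

This reflection maps J ∩ [β,n] into J₁ ∩ [Q, α−1]. So the right side of (8) is at most

|J₁| = (d+2)wd/(d+1) < (d+1)w,

a contradiction. Thus |C| ≤ n−1+Q. ∎

## 4. Non-prime fields of characteristic at least 11

In this section e ≥ 2 and p ≥ 11, so d ≥ 5 and m ≥ 5. Let C be a clique with |C| ≥ n that is not contained in a line. Keep S, T and R from Section 3, and put t = |S|−n ≥ 1. Lemma 3 applies, since α ≤ n and β ≥ |S|/2 > q/4.

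Put X = x^p and K = F(X), and let

L = span_F{1, x, …, x^{d+1}},  W = span_F{X^b : b ∈ I}.

Since d+1 < p, the powers 1, …, x^{d+1} are independent over K. So L[X] is a free F[X]-module of rank d+2, and V = L ⊗ W.

Consider the F[X]-module

M = Syz(S) ∩ L[X]² ⊂ L[X]² ≅ F[X]^{2d+4}.

It has codimension |S|, because the values s^p for s ∈ S are distinct. Let σ₁ ≤ … ≤ σ_{2d+4} be the X-degrees of a reduced basis of M, and put

ρ = #{i : σ_i ≤ m}.

**Lemma 5.** Either ρ ≤ d+6 or α ≤ d+1.

*Proof.* Put Y = X^Q = x^q, and define π : (KL)² → KL by π(f,g) = g − Yf.

**Case 1: π(R) spans KL over K.** The kernel of π is spanned by the pairs (x^i, Yx^i) with 0 ≤ i ≤ d+1. These pairs lie in M and have X-degree Q. Together with R they span (KL)². By (R1), all σ_i ≤ Q.

Let ν(σ) be the number of nonnegative integers less than σ whose base-p digits are all at most d. Filtering R by X-degree and using (R3) gives

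(d+1)w ≤ Σ_{b∈I} #{i : σ_i ≤ b} = Σ_{i≤ρ} (w − ν(σ_i)).

With j = ρ−d−1, this says

Σ_{i≤ρ} ν(σ_i) ≤ jw.  (9)

Put θ = (d+1)/p. We claim that ν(σ) ≥ θ^r σ for 0 ≤ σ ≤ p^r, and that for r ≥ 1,

ν(σ) ≥ θ^{r−1} σ  for 0 ≤ σ ≤ (d+1)p^{r−1}.  (10)

The first claim is clear for r = 0. Assume it for r−1. If σ = ap^{r−1}+b with 0 ≤ a ≤ d and 0 ≤ b ≤ p^{r−1}, then

ν(σ) = a(d+1)^{r−1} + ν(b) ≥ θ^{r−1}σ.

This is (10). For (d+1)p^{r−1} ≤ σ ≤ p^r we have ν(σ) = (d+1)^r ≥ θ^r σ, which completes the induction.

Apply (10) with r = e−1 to the degrees σ_i ≤ m. Since w = θ^{e−1}Q, inequality (9) gives Σ_{i≤ρ} σ_i ≤ jθQ. There are d+3−j further basis vectors. So by (R2),

(d+½)Q = q/2 < |S| ≤ jθQ + (d+3−j)Q.

As 1−θ = d/p, this gives j < 5p/(2d) < 6. Thus ρ ≤ d+6.

**Case 2: π(R) does not span KL over K.** There is then a nonzero K-linear map κ : KL → K with κ(T(xu)) = Yκ(Tu) for all u ∈ V′. Hence

κ(T(x^{i+pb})) = Y^i κ(T(x^{pb}))  for 0 ≤ i ≤ d+1, b ∈ I.  (11)

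Let E = F(Y). Since T is onto V, (11) shows that the E-span of κ(V) has dimension at most w.

Put κ_i = κ(x^i), and scale κ so that some κ_i equals 1. We have κ(V) = Σ κ_i W. The powers X^b with b ∈ I are independent over E, so dim_E EW = w. Therefore κ_i·EW ⊂ EW for every i.

Thus EW is a vector space over the field E(κ_i). The degree [E(κ_i):E] then divides both w and [K:E] = Q. These numbers are coprime, so κ_i ∈ E for every i.

We may now compare coordinates in the E-basis (X^b)_{b∈I} of EW. This shows that R ⊂ R₀ ⊗ W, where

R₀ = {(f,g) ∈ L² : κ(g) = Yκ(f)}.

Some κ(T(x^{pb})) is nonzero. Let ξ be one of its nonzero coordinates. By (11), κ(L) contains ξ, Yξ, …, Y^{d+1}ξ. So κ maps L isomorphically onto the F-span of these d+2 elements, and dim R₀ = d+1.

By (6), R = R₀ ⊗ W. In particular R₀ ⊂ Syz(S), which gives α ≤ d+1. ∎

**Lemma 6.** We have α ≤ p+d+1. Moreover α ≤ d+1, unless p = 11 and t = 1.

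*Proof.* By Lemma 5 we may assume ρ ≤ d+6. For b ∈ I, let R_{≤b} and R_{<b} be the subspaces of R of X-degree at most b and less than b. Put r_b = dim(R_{≤b}/R_{<b}). By (6) and (R3),

Σ_{b∈I} r_b = (d+1)w,  r_b ≤ d+6.  (12)

Let R* = R ∩ F[x]v₁ and φ = A/B. Every (f,g) in the K-span of R* satisfies g = φf. So this span has dimension at most d+2, and equality would imply φ·KL ⊂ KL. But φ ∉ K by Lemma 3, and [F(x):K] = p is prime, so K(φ) = F(x). Equality would therefore force KL = F(x), which is impossible because d+2 < p.

So the K-span of R* has dimension at most d+1. Polynomial vectors with independent leading vectors are independent over K. Hence R* gains at most d+1 dimensions at each X-degree.

Write y₊ = max(y, 0). An element g₁v₁ + g₂v₂ of R_{≤b} has x-degree at most pb+d+1. By (R1), R* ∩ R_{≤b} has dimension at most (pb+d+2−α)₊. Likewise the possible g₂ form a space of dimension at most (pb+d+2−β)₊.

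Put a_b = α − pb. Using α+β = pm+d+1+t, we obtain

r_b ≤ min{d+1, (d+2−a_b)₊} + (a_{m−b}+1−t)₊.  (13)

Call b *low* if a_b ≥ d+2. In that case R_{≤b} = 0, so r_b = 0. Let ℓ be the number of b ∈ I for which b or m−b is low. For each such b, (12) gives

r_b + r_{m−b} ≤ d+6 = 2(d+1) − (d−4).

For every other b, (13) gives r_b + r_{m−b} ≤ ψ(a_b) + ψ(a_{m−b}), where

ψ(a) = min{d+1, d+2−a} + (a+1−t)₊  for a ≤ d+1.

We have ψ(a) ≤ d+1, except that ψ(a) = d+2 when t = 1 and 1 ≤ a ≤ d+1. At most one b satisfies 1 ≤ a_b ≤ d+1, because d+1 < p.

Sum these bounds on r_b + r_{m−b} over b ∈ I, and compare with (12). The result is

ℓ(d−4) ≤ 2 if t = 1,  ℓ(d−4) ≤ 0 if t ≥ 2.

If 1 is low, then so is 0, and the values 0, 1, m−1, m give ℓ ≥ 4. This is impossible, so α ≤ p+d+1. If 0 is low, then ℓ ≥ 2, which forces t = 1 and d = 5. Otherwise α ≤ d+1. ∎

**Lemma 7.** Suppose that q ≠ 121 or |C| ≥ n+1. Then some circle contains all but fewer than √n points of C ∪ {∞}.

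*Proof.* By Lemma 6, either α ≤ d+1, or α ≤ 17 and q ≥ 11³. In both cases α² < n.

Let φ = A/B, and let φ̄ be obtained by conjugating its coefficients. Each s ∈ S₀ satisfies s̄ = φ(s), so it is fixed by φ̄∘φ. This rational function has degree k². If k ≥ 2, it has at most k²+1 fixed points, and (3) gives

|S| ≤ k²+1+α−k ≤ α²+1 < n+1,

a contradiction. So k = 1, and S₀ lies on a circle. Finally, |S∖S₀| < α < √n, and S is a Möbius image of C ∪ {∞}. ∎

### Proof of Theorem 1(b)

It suffices to show that, under the hypothesis of Lemma 7, C is contained in a clique of type I or II. For q = 121 this rules out |C| ≥ n+1, since ω(121) = n.

Let Γ be the circle given by Lemma 7, and put Z = (C ∪ {∞})∖Γ. The set Z is nonempty because C is not contained in a line.

Choose a Möbius map μ sending three points of (C ∪ {∞}) ∩ Γ to 0, 1, ∞. Then μ(Γ) = 𝔽_q ∪ {∞}. All cross-ratios of four distinct points of C ∪ {∞} are squares. So (a−b)/(a−c) is a square for any distinct a, b, c in C′ = μ(C ∪ {∞})∖{∞}. Since 0, 1 ∈ C′, the set C′ is a clique. It has more than n−√n points in 𝔽_q.

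Suppose z, z′ ∈ μ(Z) with z′ ∉ {z, z̄}. Let η be the quadratic character of 𝔽_q, and put P_z(x) = (x−z)(x−z̄). For a ∈ 𝔽_q we have χ(a−z) = η(P_z(a)), and Σ_a η(P_z(a)) = −1. The quartic P_zP_{z′} is squarefree, so Weil's bound [12, Theorem 5.41] gives |Σ_a η(P_z(a)P_{z′}(a))| ≤ 3√q. The number of common neighbours of z and z′ in 𝔽_q is therefore

¼ Σ_a (1+η(P_z(a)))(1+η(P_{z′}(a))) ≤ (q−2+3√q)/4 < q/2 − √q < n − √n,

where we used q ≥ 121. This is a contradiction.

Thus μ(Z) ⊂ {z, z̄} for some z ∈ μ(Z). In other words, Z is a single point or a pair of points interchanged by the reflection in Γ.

*Suppose ∞ ∈ Γ.* We can choose μ affine, with two points of C mapped to 0 and 1. Its multiplier is then a square. By (1), χ(z−z̄) = δ, so z and z̄ can both occur only if δ = 1. Hence C is contained in a clique of type I.

*Suppose ∞ ∉ Γ.* Write Γ = c+λU with c+λ ∈ C. The reflection in Γ is x ↦ c + λλ̄/(x̄−c̄), which interchanges ∞ and c. So C ⊂ Γ ∪ {c}.

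Among any three points of C ∩ Γ, two correspond to the same coset of U₀. By (2), χ(λ) = δ. Points from different cosets are then non-adjacent, so C ∩ Γ ⊂ c+λU₀. If c ∈ C, then χ(λ) = 1 and so δ = 1. Hence C is contained in a clique of type II. ∎

## 5. Proof of Theorem 2

The non-principal eigenvalues are −n and n−1. Translations and multiplication by squares preserve their eigenspaces, and multiplication by a non-square interchanges them. So the listed functions are eigenfunctions by [8, Theorem 2]. For the converse it suffices to treat the eigenvalue −n.

**Step 1: the support.** This step is known (see [6, §2]), and we include the short argument. The adjacency matrix plus n times the identity equals the sum of the matrices 1_Λ 1_Λ^⊤ over all square lines Λ. So a (−n)-eigenfunction f sums to zero on every square line.

Let P and N be the sets on which f is positive and negative. Each of the n square lines through a point of P meets N, and conversely. So |P|, |N| ≥ n.

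Now suppose the support S = P ∪ N has size 2n. Then every square line that meets S contains exactly one point of P and one of N. Thus P and N are cocliques of size n, completely joined to each other, and f is a multiple of 1_P − 1_N.

For q = 3 the graph is the 3×3 rook graph. It has nine induced 4-cycles, and the nine translates of one listed function account for them all. From now on assume n ≥ 3.

**Step 2: a relation of degree less than n.** We compare Rédei polynomials, as in [4]. Put

H_P(x,y) = ∏_{a∈P} (x − a + yā),  G_P(x) = H_P(x,0),

and define H_N and G_N in the same way.

For ζ ∈ U₀, the fibres of z ↦ z − ζz̄ are square lines, by (1). By Step 1, H_P(x,ζ) = H_N(x,ζ). The difference H_P − H_N is thus divisible by y^n − 1 and has total degree at most n. So

H_P − H_N = γ(1 − y^n)

for a constant γ. In particular G_P − G_N = γ, and γ ≠ 0 because P ≠ N.

The coefficients of y in H_P and H_N are equal; call this polynomial D(x). Also G_P′ = G_N′ ≠ 0. For every s ∈ S we have D(s) = s̄G_P′(s). So (G_P′, D) is a nonzero element of Syz(S) of degree at most n−1. Hence β = 2n−α > n.

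**Step 3: a transfer map.** Put ε_s = −1 on P and ε_s = 1 on N. By (1) and Step 1,

ε_s (s̄−ā)^n = (s−a)^n  for all a ∈ P, s ∈ S.

The polynomial (G_P+G_N)/γ has degree n and takes the value ε_s at each s ∈ S. By (S), the polynomials 1 and (x−ā)^n for a ∈ P span V. Since |S| > n, we obtain a transfer map with T((x−ā)^n) = (x−a)^n for all a ∈ P.

By Lemma 4, S lies on a circle. As |S| = q+1 and ∞ ∉ S, we have S = c+λU, and we may take c+λ ∈ P. Since P is a coclique with at least three points, (2) gives χ(λ) = −δ and then P = c+λU₀. So f is a multiple of f₀((x−c)/λ). ∎

## 6. Primes congruent to 1 modulo 4

**Proposition 8.** Let q = p ≡ 1 (mod 4) be prime. Suppose that

(−1)^i binom(n, i) ≢ −n (mod p)  for all 2 ≤ i ≤ n.

Then every clique of P(p²) not contained in a line has at most ω(p) = n vertices.

*Proof.* By Theorem 1(a), it suffices to exclude such a clique C of size n+1. Put c_a = ∏_{b∈C∖{a}} (a−b)^{−1}. By Lagrange interpolation, Σ c_a a^j equals 0 for j < n and 1 for j = n. Define an operator on functions g : C → F by

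(Φg)(b) = Σ_{a∈C} c_a g(a)(a−b)^n.

In the basis 1, x, …, x^n it is triangular, with diagonal entries (−1)^i binom(n, i).

By (1) and Φ1 = 1, the polynomial Σ c_a(ā−y)^n − 1 vanishes at the n+1 points y = b̄ with b ∈ C. It is therefore zero. Since n < p, the sum Σ c_a ā^j also equals 0 for j < n and 1 for j = n. Using (1) again, Φx̄ = −n x̄ + constant.

On C, the function x̄ is a polynomial in x of some degree i ≤ n. We have i ≥ 2, since C is not contained in a line. Comparing leading coefficients gives (−1)^i binom(n, i) = −n in F, contrary to the hypothesis. ∎
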